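\documentclass[letterpaper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[top=3cm,bottom=2.5cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{re}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{Threshold solutions for the $3d$ cubic energy-critical INLS:\\ a proof without modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
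We give a short proof of the theorem of Campos, Farah, and Murphy that describes the solutions of $i\partial_tu+\Delta u+|x|^{-1}|u|^2u=0$ in $\dot H^1(\R^3)$ having the energy of the ground state $W$. The modulation analysis is replaced by a bound for $\partial_tu$ in $\dot H^{-1}$, and the singularity of $W$ then causes no difficulty. The argument also shows that the special solution $W^+$ blows up in finite negative time.
\end{abstract}

\section{Introduction}

This paper concerns the focusing cubic inhomogeneous nonlinear Schr\"odinger equation (INLS)
\begin{equation}\label{NLS}
i\partial_tu+\Delta u+|x|^{-1}|u|^2u=0,\qquad u|_{t=0}=u_0\in\dot H^1(\R^3).
\end{equation}
Its solutions conserve the energy
\[
E[u]=\tfrac12\|u\|_{\dot H^1}^2-\tfrac14P(u),\qquad P(u):=\int|x|^{-1}|u|^4\,dx.
\]
The equation is energy-critical, since the scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ preserves both terms. By its \emph{symmetries} we mean scaling, phase rotation, time translation, and the time reversal $u\mapsto\bar u(-t,x)$.

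The behavior of solutions at the ground state energy was first determined by Duyckaerts and Merle \cite{DM} for the power-type energy-critical NLS; see \cite{DR,YZZ} for related models and \cite{CW,MMYZZ} for recent progress. For the nonlinearities $|x|^{-b}|u|^pu$, the works \cite{CM,LYZ} obtained analogous results under restrictions on $b$, which in three dimensions read $b<\frac12$. The restrictions come from the modulation analysis, where one differentiates parameters defined by orthogonality conditions and needs some smoothness of the ground state to do so. Campos, Farah, and Murphy reached $b<1$ in the cubic case by means of Strichartz estimates \cite{CFMsub}. They then treated \eqref{NLS} by imposing orthogonality to low frequency projections of the ground state \cite{CFM}. Our purpose is to give a simpler proof of this last result.

The ground state of \eqref{NLS} is the static solution
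\[
W(x)=(1+\tfrac12|x|)^{-1},\qquad A:=\|W\|_{\dot H^1}^2=P(W)=\tfrac{8\pi}3,\qquad E[W]=\tfrac A4.
\]
The two main theorems of \cite{CFM} are the following.

\begin{teo}[Special solutions]\label{T1}
Equation \eqref{NLS} has radial solutions $W^+$ and $W^-$, defined for all $t\geq0$, such that $E[W^\pm]=E[W]$,
\[
\|W^-(0)\|_{\dot H^1}<\|W\|_{\dot H^1}<\|W^+(0)\|_{\dot H^1},\qtq{and}\|W^\pm(t)-W\|_{\dot H^1}\lesssim e^{-ct}\quad(t\geq0)
\]
for some $c>0$. The solution $W^-$ is global and scatters in $\dot H^1$ as $t\to-\infty$. The solution $W^+$ blows up in finite negative time.
\end{teo}

\begin{re}
The last assertion is left open in \cite{CFM}, because $W^+$ has infinite mass. Its analogue for the power-type NLS in dimensions three and four was recently proved in \cite{MMYZZ}.
\end{re}

\begin{teo}[Classification]\label{T2}
Let $u$ be the maximal solution of \eqref{NLS} with data $u_0\in\dot H^1(\R^3)$, and suppose that $E[u_0]=E[W]$.
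\begin{itemize}
\item[(i)] If $\|u_0\|_{\dot H^1}<\|W\|_{\dot H^1}$, then $u$ scatters in both time directions, or $u=W^-$ up to symmetries.
\item[(ii)] If $\|u_0\|_{\dot H^1}=\|W\|_{\dot H^1}$, then $u=W$ up to symmetries.
\item[(iii)] If $\|u_0\|_{\dot H^1}>\|W\|_{\dot H^1}$ and $u_0$ is radial, then $u$ blows up in finite time in both directions, or $u=W^+$ up to symmetries.
\end{itemize}
\end{teo}

As in \cite{CFM}, we call the solutions in (i) \emph{constrained} and those in (iii) \emph{unconstrained}. We do not assume that $u_0\in L^2$.

We keep the outline of \cite{DM}: a virial argument shows that an exceptional solution converges exponentially to a ground state, and a local analysis identifies the solutions that do so. The steps are simplified as follows. Write $\delta=\bigl|\|u\|_{\dot H^1}^2-A\bigr|$.

\emph{There are no modulation parameters.} The ground states are static and $u$ lies within $O(\delta)$ of one of them, so the equation gives $\|\partial_tu\|_{\dot H^{-1}}\lesssim\delta$. If $\delta$ is integrable in time, then $u(t)$ converges, and interpolation gives a rate in $L^2$. To return to $\dot H^1$ we need only $\Delta W\in L^2$. The usual modulation estimates need $\Delta W\in\dot H^1$, which is false.

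\emph{One virial weight serves both cases.} For the weight $|x|^2/(1+|x|^4/R^4)$, the localized variance is itself a multiple of the exterior Hardy mass that controls the error terms. The unconstrained case then reduces to one differential inequality. In the constrained case, comparing the variance with a local mass bounds the scale of the solution directly, without first finding times at which $\delta\to0$. The compactness needed there is obtained from a single weak limit, with no profile decomposition.

\emph{The linear analysis is elementary.} Coercivity follows from an explicit list of eigenfunctions. The stable eigenfunction is found by minimizing a quadratic form on $H^2$, which avoids the index theory of \cite{LinZeng} used in \cite{CFM}. One contraction argument for the time-$\tau$ map gives both existence and uniqueness of $W^\pm$.

Several ingredients are borrowed. The cancellation of the virial error on the ground states, the convexity arguments, and the operator $L_-^{1/2}L_+L_-^{1/2}$ appear in \cite{DM}. The Lyapunov--Perron method was applied to threshold problems by Yang, Zeng, and Zhang \cite{YZZ}. The distance estimate is of Bianchi--Egnell type \cite{BE,RSW}, and the nondegeneracy of $W$ is known \cite{Rob,CFM}. Bounds for the mass current in terms of $\delta$ go back to \cite{Ban,DR}, and the use of mass conservation to exclude a vanishing limit to \cite{KM,KV}. The removal of a single bubble follows Bourgain \cite{Bou}, with local smoothing used as in \cite{Ker}. The closest work on the unconstrained case is that of Ma, Miao, Yang, Zhang, and Zheng \cite{MMYZZ}. Building on \cite{OT,MR}, they use an exterior Hardy mass to remove the finite mass assumption for the power-type NLS, in combination with a no-return argument and modulation.

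Section~\ref{S2} contains the spectral analysis and the construction of $W^\pm$. Section~\ref{S3} contains the estimates that replace modulation theory. Sections~\ref{S4} and~\ref{S5} treat unconstrained and constrained solutions, and the main theorems are deduced at the end of Section~\ref{S5}.

\subsection{Notation and quoted results}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and real inner product of $\dot H^1(\R^3)$, and $(\cdot,\cdot)$ for the real $L^2$ pairing. We set $F(f)=|x|^{-1}|f|^2f$ and $f_\lambda(x)=\lambda^{1/2}f(\lambda x)$, and let
\[
\W=\{e^{i\theta}W_\lambda:\theta\in\R,\ \lambda>0\},\qquad\delta(f)=\bigl|\|f\|^2-A\bigr|.
\]
Note that $f_\lambda\rightharpoonup0$ in $\dot H^1$ as $\lambda\to0$ or $\lambda\to\infty$. Along a solution we abbreviate $\delta(t)=\delta(u(t))$. Apart from standard tools of analysis, we quote the three results below. None of them concerns the dynamics at the threshold.

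\textbf{The sharp Hardy--Sobolev inequality} \cite{Lieb,CC}. For $f\in\dot H^1$,
\begin{equation}\label{HS}
P(f)\leq A^{-1}\|f\|^4,
\end{equation}
with equality exactly when $f$ is a multiple of an element of $\W$.

We call $f$ a \emph{threshold function} if $E[f]=E[W]$, that is, if
\begin{equation}\label{thr}
P(f)=2\|f\|^2-A.
\end{equation}
A threshold function with $\delta(f)=0$ gives equality in \eqref{HS} and so belongs to $\W$. Since the elements of $\W$ are static solutions, the sign of $\|u(t)\|^2-A$ is constant along any threshold solution.

\textbf{The Cauchy theory} (see \cite[Section 2.1]{GM}). On a time interval $I$, set
\[
\|u\|_{X(I)}=\|\nabla u\|_{L_t^5L_x^{30/11}},\qquad\|G\|_{N(I)}=\|\nabla G\|_{L_t^{5/3}L_x^{30/23}}.
\]
These are a Strichartz norm and a dual Strichartz norm. H\"older's inequality and the Hardy--Sobolev bounds $\||x|^{-1}f\|_{L^{30/11}}+\|f\|_{L^{30}}\lesssim\|\nabla f\|_{L^{30/11}}$ give
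\begin{equation}\label{tri}
\||x|^{-1}fgh\|_{N(I)}\lesssim\|f\|_{X(I)}\|g\|_{X(I)}\|h\|_{X(I)}.
\end{equation}
The usual consequences of \eqref{tri} and the Strichartz estimates \cite{KT} are as follows. Each $u_0$ generates a unique maximal solution $u\in C((T_-,T_+);\dot H^1)$ with finite $X$ norm on compact intervals. It conserves the energy, and also the mass when this is finite. If $\|u\|_{X([0,T_+))}<\infty$, then $T_+=\infty$ and $u$ scatters forward, meaning that $e^{-it\Delta}u(t)$ converges in $\dot H^1$. Finally we have \emph{stability}: if $\tilde u\in C(I;\dot H^1)$, $\|\tilde u\|_{X(I)}\leq L$, $t_0\in I$, and
\[
\eps:=\|u(t_0)-\tilde u(t_0)\|+\|(i\partial_t+\Delta)\tilde u+F(\tilde u)\|_{N(I)}
\]
is small in terms of $L$, then $u$ is defined on $I$ and $\|u-\tilde u\|_{X(I)\cap L_t^\infty\dot H^1}\lesssim_L\eps$.

\textbf{Scattering below the ground state} (Guzm\'an--Murphy \cite[Theorem 1.1 and Section 2.1]{GM}; see \cite{CHL} for radial data). If $E[u_0]<E[W]$ and $\|u_0\|<\|W\|$, then $u$ is global and
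\begin{equation}\label{sub}
\|u\|_{X(\R)}+\|u\|_{L_t^\infty\dot H^1}\leq C(E[u_0]).
\end{equation}

\section{Spectral analysis}\label{S2}

\subsection{The linearized operator}

Let $V=|x|^{-1}W^2$, $L_+=-\Delta-3V$, and $L_-=-\Delta-V$. The linearization of \eqref{NLS} at $W$, for $h=h_1+ih_2$, is
\begin{equation}\label{lin}
\partial_th_1=L_-h_2,\qquad\partial_th_2=-L_+h_1.
\end{equation}
With $B(h,k)=(L_+h_1,k_1)+(L_-h_2,k_2)$ and $Q(h)=B(h,h)$, we have
\begin{equation}\label{taylor}
E[W+h]=E[W]+\tfrac12Q(h)+O(\|h\|^3)\qtq{for}\|h\|\leq1.
\end{equation}
The tangent space to $\W$ at $W$ is $\N=\operatorname{span}_\R\{iW,\Lambda W\}$, where $\Lambda W=\frac12W+x\cdot\nabla W$. It is orthogonal to $W$ in $\dot H^1$. Decompose $h\in\dot H^1$ orthogonally as
\[
h=\alpha W+n+h^\perp,\qquad\alpha\in\R,\quad n\in\N,\quad h^\perp\perp\R W\oplus\N.
\]
Since $L_-W=L_+\Lambda W=0$ and $L_+W=2\Delta W$, this decomposition is also orthogonal for $B$, and
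\begin{equation}\label{split}
Q(h)=-2A\alpha^2+Q(h^\perp).
\end{equation}

\subsection{Coercivity in $\dot H^1$}

\begin{lemma}\label{coer}
We have $\frac13\|h^\perp\|^2\leq Q(h^\perp)\leq\|h^\perp\|^2$.
\end{lemma}

\begin{proof}
It suffices to show, for real $f\perp W$, that $\int Vf^2\leq\frac13\|f\|^2$, and that $\frac13$ may be replaced by $\frac29$ if also $f\perp\Lambda W$. Both quadratic forms split over the radial part of $f$ and the remainder, so we treat these separately. Write $r=|x|$.

If $f$ has mean zero on each sphere, then Hardy's inequality and the Poincar\'e inequality on $\mathbb S^2$ give $\|f\|^2\geq(\frac14+2)\int r^{-2}f^2$. As $V=\frac4{r(2+r)^2}\leq\frac1{2r^2}$, we obtain $\int Vf^2\leq\frac29\|f\|^2$.

For radial functions use the variable $z=\frac{2-r}{2+r}\in(-1,1)$, for which $\partial_rz=-W^2$ and $1-z^2=2rW^2$. For $f=Wg(z)$ one computes
\[
\int Vf^2\,dx=2\pi\int_{-1}^1(1-z^2)g^2\,dz,\qquad-\Delta f=VW\Bigl[g-\frac{((1-z^2)^2g')'}{2(1-z^2)}\Bigr].
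\]
The Gegenbauer polynomials $g_k=C_k^{(3/2)}$ form an orthogonal basis of $L^2((1-z^2)\,dz)$ and satisfy $-((1-z^2)^2g_k')'=k(k+3)(1-z^2)g_k$. Hence the functions $f_k=Wg_k(z)\in\dot H^1$ form an orthogonal basis of $L^2_{\rm rad}(V\,dx)$, and
\[
-\Delta f_k=\mu_kVf_k,\qquad\mu_k=\tfrac12(k+1)(k+2)=1,3,6,\dots
\]
Here $f_0=W$, and $f_1$ is a multiple of $\Lambda W=\frac12zW$. If $f=\sum c_kf_k$ in $L^2(V\,dx)$, then $\langle f,f_k\rangle=\mu_kc_k\int Vf_k^2$, and Bessel's inequality in $\dot H^1$ gives $\|f\|^2\geq\sum\mu_kc_k^2\int Vf_k^2$. The two claims follow, with constants $\frac13$ and $\frac16$.
\end{proof}

\subsection{Eigenvalues}

\begin{lemma}\label{eig}
There exist $e_0>0$ and a radial function $Y=Y_1+iY_2\in H^2$ such that
\[
L_+Y_1=e_0Y_2,\qquad L_-Y_2=-e_0Y_1,\qquad Q(Y_1)<0.
\]
\end{lemma}

\begin{proof}
We work with real radial functions. Since $0\leq V\leq|x|^{-1}$, the operator $L_-$ is self-adjoint on $L^2$ with domain $H^2$ and form domain $H^1$. By \eqref{split} and Lemma~\ref{coer} it is nonnegative, and it is injective because $W\notin L^2$. Let $S=L_-^{1/2}$ and
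\[
q(f)=Q(Sf)=\|L_-f\|_{L^2}^2-2\int V(Sf)^2,\qquad f\in H^2.
\]
As $S$ is injective, the spectral theorem shows that $S(H^2)$ is dense in $H^1$, hence in $\dot H^1$. Since $Q(W)<0$, the form $q$ takes negative values.

We minimize $q$ subject to $\|f\|_{L^2}\leq1$. By Hardy's inequality,
\[
\int V(Sf)^2\lesssim\|\nabla Sf\|_{L^2}\|Sf\|_{L^2}\lesssim(1+\|L_-f\|_{L^2})^{3/2},
\]
so minimizing sequences are bounded in $H^2$. Moreover $g\mapsto\int Vg^2$ is weakly sequentially continuous on $H^1$, because $V\in L^{3/2}$. The infimum is therefore attained at some $f$, with $\|f\|_{L^2}=1$ and $q(f)=-e_0^2$ for some $e_0>0$.

Set $Y_1=Sf\in H^1$ and $Y_2=e_0^{-1}L_+Y_1\in H^{-1}$. The Euler--Lagrange equation reads $SY_2=-e_0f$, in the scale of spaces with norms $\|(1+S)^s\cdot\|_{L^2}$. This scale agrees with $H^s$ for $|s|\leq2$. Iterating the identity $(1+S)Y_2=Y_2-e_0f$ gives $Y_2\in H^2$, and then $L_-Y_2=-e_0Y_1$. Finally $-\Delta Y_1=e_0Y_2+3VY_1\in L^2$, so $Y_1\in H^2$.
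\end{proof}

Thus $e^{-e_0t}Y$ and $e^{e_0t}\bar Y$ solve \eqref{lin}. Also $Q(iY_2)=-e_0(Y_1,Y_2)=-Q(Y_1)$, so that
\begin{equation}\label{null}
Q(Y)=Q(\bar Y)=0,\qquad B(Y,\bar Y)=2Q(Y_1)<0.
\end{equation}

\subsection{The special solutions}

\begin{prop}\label{stable}
There exist radial threshold solutions $W^\pm$ that converge exponentially to $W$ in $\dot H^1$ as $t\to\infty$ and satisfy $\pm(\|W^\pm(0)\|-\|W\|)>0$. Any solution that converges exponentially to $W$ as $t\to\infty$ is $W$ itself or a time translate of $W^+$ or $W^-$.
\end{prop}

\begin{proof}
Fix a small $\tau>0$, and let $\Phi(h)=u(\tau)-W$, where $u$ is the solution with data $W+h$. The Duhamel map is polynomial in $u,\bar u$, and by \eqref{tri} it is a contraction near $W$ in $X([-\tau,\tau])\cap C_t\dot H^1$. Hence $\Phi$ is smooth near $0\in\dot H^1$, and $T=D\Phi(0)$ is the invertible time-$\tau$ map of \eqref{lin}. In particular,
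\[
TY=\kappa Y,\qquad T\bar Y=\kappa^{-1}\bar Y,\qquad T|_\N=\mathrm{Id},\qtq{where}\kappa=e^{-e_0\tau}.
\]
By \eqref{taylor} and conservation of energy, $T$ preserves $B$. So if we set
\[
a(h)=B(h,\bar Y)/B(Y,\bar Y),\qquad\Pi h=a(h)Y,
\]
then $\Pi$ is a projection that commutes with $T$.

\textbf{Step 1.} We claim that
\begin{equation}\label{growth}
\|T^{-n}(1-\Pi)h\|\lesssim(1+n)\|h\|\qtq{for}n\geq0.
\end{equation}
By \eqref{null}, $\ker\Pi=\R\bar Y\oplus H_c$, where $H_c=\{h:B(h,Y)=B(h,\bar Y)=0\}$ is invariant under $T^{\pm1}$. The bound is clear for $\bar Y$, so let $h\in H_c$. Let $\alpha$ and $\beta$ be the coefficients of $W$ in $h$ and $Y_1$. Since $Q(Y_1)<0$, we have $\beta\neq0$ and $Q(Y_1^\perp)=2A\beta^2\vartheta$ with $0\leq\vartheta<1$. The relation $B(h,Y_1)=0$ reads $2A\alpha\beta=B(h^\perp,Y_1^\perp)$, so Cauchy--Schwarz gives $2A\alpha^2\leq\vartheta Q(h^\perp)$. By \eqref{split} and Lemma~\ref{coer},
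\[
Q(h)\sim\dist(h,\N)^2\qtq{on}H_c.
\]
As $T$ preserves $Q$, we get $\dist(T^{-n}h,\N)\lesssim\|h\|$. As $T^{-1}-1$ vanishes on $\N$, it follows that $\|T^{-n-1}h-T^{-n}h\|\lesssim\|h\|$. Summing proves \eqref{growth}.

\textbf{Step 2.} For $\rho\in(\kappa,1)$, let $\ell_\rho$ be the space of sequences $(v_n)_{n\geq0}$ in $\dot H^1$ with finite norm $\sup_n\rho^{-n}\|v_n\|$. Given $b\in\R$ and $g\in\ell_\rho$, the problem $v_{n+1}=Tv_n+g_n$, $a(v_0)=b$ has the solution
\[
v_n=b\kappa^nY+\sum_{k<n}\kappa^{n-1-k}\Pi g_k-\sum_{k\geq n}T^{n-1-k}(1-\Pi)g_k.
\]
By \eqref{growth}, it satisfies $\|v\|_{\ell_\rho}\lesssim_\rho|b|+\|g\|_{\ell_\rho}$, and it is the only solution in $\ell_\rho$. Now insert $g_n=\Phi(v_n)-Tv_n$. On a ball of radius $\eps$ about $0$ in $\ell_\rho$, the map $v\mapsto g$ has Lipschitz constant $O(\eps)$. The contraction principle therefore provides a ball $\mathcal B_\rho$ about $0$ that contains, for each small $b$, exactly one orbit $v_{n+1}=\Phi(v_n)$ with $a(v_0)=b$. This orbit satisfies $v_0=bY+O(b^2)$, and by uniqueness it is radial.

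By stability, the solution with data $W+v_0$ converges exponentially to $W$. It therefore has energy $E[W]$. Since
\[
\|W+v_0\|^2-A=2A\beta b+O(b^2)\qtq{and}\beta\neq0,
\]
two small values of $b$ of opposite signs produce $W^+$ and $W^-$.

\textbf{Step 3.} Let $u\not\equiv W$ converge exponentially to $W$. Take $\rho$ so close to $1$ that $\|u(t)-W\|+\|W^\pm(t)-W\|\lesssim\rho^{t/\tau}$. For large $t$, the orbit $(u(t+n\tau)-W)_n$ lies in $\mathcal B_\rho$, so it is determined by the number $a(u(t)-W)$. This number is then nonzero, depends continuously on $t$, and tends to zero. It therefore takes all small values of one sign. The same is true for $W^\pm$, and any two of these three solutions with the same sign are time translates of each other. As $W^+$ is not a time translate of $W^-$, these two account for both signs.
\end{proof}

\section{Distance and virial estimates}\label{S3}

\subsection{The distance to the ground states}

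\begin{lemma}\label{bubble}
Let $f_n$ be bounded in $\dot H^1$, with $\inf_nP(f_n)>0$. After rescaling each $f_n$ and passing to a subsequence, we have $f_n=\phi+w_n$ with $\phi\neq0$, $w_n\rightharpoonup0$, and
\[
\|f_n\|^2=\|\phi\|^2+\|w_n\|^2+o(1),\qquad P(f_n)=P(\phi)+P(w_n)+o(1).
\]
\end{lemma}

\begin{proof}
Let $\Omega_k=\{2^k<|x|<2^{k+1}\}$ and $p_k(f)=\int_{\Omega_k}|x|^{-1}|f|^4$. Sobolev embedding on $\Omega_0$ and scaling give $p_k(f)^{1/2}\lesssim\int_{\Omega_k}(|\nabla f|^2+|x|^{-2}|f|^2)$. By Hardy's inequality, $P(f)\lesssim\|f\|^2\sup_kp_k(f)^{1/2}$. We may thus rescale so that $p_0(f_n)\gtrsim1$, and pass to a limit $\phi$, weakly and almost everywhere. Rellich's theorem gives $\phi\neq0$, and the Brezis--Lieb lemma \cite{BL} gives the splitting of $P$.
\end{proof}

\begin{lemma}\label{distance}
Every threshold function $f$ satisfies $\dist(f,\W)\lesssim\delta(f)$.
\end{lemma}

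\begin{proof}
The bound is trivial if $\delta(f)\gtrsim1$, so it suffices to prove it along a subsequence of any sequence $f_n$ with $\delta(f_n)\to0$. By \eqref{thr}, $P(f_n)\to A$. Apply Lemma~\ref{bubble} and let $s=\|\phi\|^2\in(0,A]$. Then \eqref{HS} gives $A^2\leq s^2+(A-s)^2$, so $s=A$. Hence $f_n\to\phi$ strongly, and $\phi\in\W$.

For $f=f_n$ with $n$ large, the distance to $\W$ is therefore small, and it is attained because $W_\lambda\rightharpoonup0$ as $\lambda\to0,\infty$. By symmetry we may suppose it is attained at $W$. Then $h=f-W$ is orthogonal to $\N$, that is, $h=\alpha W+h^\perp$. By \eqref{taylor}, $Q(h)=O(\|h\|^3)$, so \eqref{split} and Lemma~\ref{coer} give $\|h\|\lesssim|\alpha|$. Therefore $\delta(f)=\bigl|2A\alpha+\|h\|^2\bigr|\gtrsim|\alpha|\gtrsim\|h\|$.
\end{proof}

Let $J(f)=\Im(\bar f\nabla f)$ denote the mass current.

\begin{lemma}\label{speed}
Every threshold function $f$ satisfies
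\[
\|\Delta f+F(f)\|_{\dot H^{-1}}+\int|x|^{-1}|J(f)|\,dx\lesssim\delta(f).
\]
\end{lemma}

\begin{proof}
Both terms vanish on $\W$, and by \eqref{HS} and Hardy's inequality they are Lipschitz on bounded subsets of $\dot H^1$. For $\delta(f)\leq A$ we apply Lemma~\ref{distance}. For $\delta(f)\geq A$, H\"older's inequality bounds the left side by a multiple of $\|f\|+P(f)^{3/4}+\|f\|^2$, which is $O(\delta(f))$ by \eqref{thr}.
\end{proof}

\subsection{A criterion for convergence}

The next two statements take the place of the modulation analysis.

\begin{lemma}\label{limit}
Let $u$ be a threshold solution with $\int_0^{T_+}\delta(t)\,dt<\infty$, and let $t_n\uparrow T_+$ be such that $u(t_n)$ is bounded in $\dot H^1$. Then $u(t_n)$ converges weakly to some $u_\infty\neq0$, and
\[
\|u(t_n)-u_\infty\|_{L^2}^2\lesssim_u\int_{t_n}^{T_+}\delta(t)\,dt.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{speed} says that $\|\partial_tu\|_{\dot H^{-1}}\lesssim\delta(t)$. For $m>n$ we deduce
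\[
\|u(t_n)-u(t_m)\|_{L^2}^2\leq\|u(t_n)-u(t_m)\|_{\dot H^{-1}}\|u(t_n)-u(t_m)\|_{\dot H^1}\lesssim_u\int_{t_n}^{T_+}\delta(t)\,dt.
\]
This gives the limit and the estimate. If $u_\infty=0$, then $u(t_n)$ has finite mass tending to zero, and conservation of mass forces $u=0$, which is not a threshold solution.
\end{proof}

\begin{prop}\label{criterion}
Let $u$ be a threshold solution with $T_+=\infty$ and
\begin{equation}\label{gron}
\int_t^\infty\delta(s)\,ds\leq C\delta(t)\qtq{for all}t\geq0.
\end{equation}
Then $u(t)$ converges exponentially in $\dot H^1$ to an element of $\W$.
\end{prop}

\begin{proof}
By Gronwall's inequality, $\int_t^\infty\delta\lesssim e^{-ct}$. Choose $t_n\in[n,n+1]$ with $\delta(t_n)\lesssim e^{-cn}$, and apply Lemma~\ref{limit}. By Lemma~\ref{distance}, $u_\infty$ is a weak limit of elements of $\W$. Being nonzero, it belongs to $\W$. Since $\Delta W=-|x|^{-1}W^3\in L^2$, we obtain
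\[
\|u(t_n)-u_\infty\|^2=\|u(t_n)\|^2-A+2\bigl(u(t_n)-u_\infty,\Delta u_\infty\bigr)\lesssim e^{-cn/2}.
\]
Stability of the static solution $u_\infty$ on the intervals $[t_n,t_{n+1}]$ extends the bound to all times.
\end{proof}

\subsection{The localized virial identity}

For $R>0$ let
\[
\omega_R=\frac{|x|^4}{R^4+|x|^4},\qquad\chi_R=1-\omega_R,\qquad\text{so that}\quad|\nabla^k\omega_R|\lesssim_k|x|^{-k}\omega_R.
\]
We measure the tail of $f$ by
\[
\sigma_R(f)^2=\int\omega_R|x|^{-2}|f|^2\,dx,\qquad\|f\|_R^2=\int\omega_R|\nabla f|^2\,dx+\sigma_R(f)^2.
\]
Hardy's inequality gives $\|f\|_R\lesssim\|f\|$, and Sobolev embedding gives $\|\omega_R^{1/2}f\|_{L^6}\lesssim\|f\|_R$. For a threshold solution $u$, define the local mass and the localized variance
\[
m_R(t)=\int\chi_R|u|^2\,dx,\qquad y_R(t)=\int|x|^2\chi_R|u|^2\,dx=R^4\sigma_R(u(t))^2.
\]
We have $m_R'=2\int\nabla\chi_R\cdot J(u)$ and $y_R'=2\int\nabla(|x|^2\chi_R)\cdot J(u)$. Since $|\nabla(|x|^2\chi_R)|\leq2|x|\chi_R$ and $|x|^2\chi_R\leq R^2$, Lemma~\ref{speed} shows that
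\begin{equation}\label{first}
|m_R'(t)|\lesssim\int\omega_R|x|^{-1}|J(u)|\,dx,\qquad|y_R'(t)|\leq C_0R^2\delta(t),
\end{equation}
with $C_0$ an absolute constant. Hardy's inequality and dominated convergence give
\begin{equation}\label{small}
m_R(0)=o(R^2),\qquad y_R(0)=o(R^4),\qquad y_R'(0)=o(R^2)\qtq{as}R\to\infty.
\end{equation}
The virial identity and \eqref{thr} give
\begin{equation}\label{virial}
y_R''=8\bigl(\|u\|^2-P(u)\bigr)+\E_R(u)=8\bigl(A-\|u\|^2\bigr)+\E_R(u),
\end{equation}
where, with $\psi=-|x|^2\omega_R$ and repeated indices summed,
\[
\E_R(f)=\int4\Re\bigl(\partial_{jk}\psi\,\partial_j\bar f\,\partial_kf\bigr)-\Delta^2\psi\,|f|^2-\Bigl(\Delta\psi+\frac{x\cdot\nabla\psi}{|x|^2}\Bigr)\frac{|f|^4}{|x|}\,dx.
\]
These identities are standard for compactly supported weights. They extend to ours by truncation and Hardy's inequality, because the derivatives of order $k$ of our weights are $O_R((1+|x|)^{-2-k})$. Applying \eqref{virial} to static solutions shows that $\E_R=0$ on $\W$.

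\begin{lemma}\label{error}
Let $f$ be a threshold function. The following hold with constants independent of $R$.
\begin{itemize}
\item[(a)] If $\delta(f)\leq A$, then $|\E_R(f)|+\int\omega_R|x|^{-1}|J(f)|\,dx\lesssim\|f\|_R\,\delta(f)$.
\item[(b)] If $f$ is radial and $\sigma_R(f)\leq1$, then $\E_R(f)\leq C\sigma_R(f)\,\delta(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\delta=\delta(f)$ and $\sigma=\sigma_R(f)$, and note that $|\nabla^k\psi|\lesssim|x|^{2-k}\omega_R$. For $\|f\|^2,\|g\|^2\leq2A$, H\"older's inequality gives
\[
|\E_R(f)-\E_R(g)|+\int\omega_R|x|^{-1}|J(f)-J(g)|\,dx\lesssim\bigl(\|f\|_R+\|g\|_R\bigr)\|f-g\|_R.
\]
For the quartic term we used
\[
\int\omega_R|x|^{-1}|f-g|\,k^3\,dx\leq\sigma_R(f-g)\,\|\omega_R^{1/2}k\|_{L^6}\|k\|_{L^6}^2,\qquad k=|f|+|g|.
\]
Taking $g=0$ bounds the left side of (a) by a multiple of $\|f\|_R^2$. Taking $g\in\W$ with $\|f-g\|\lesssim\delta$ bounds it by a multiple of $(\|f\|_R+\delta)\delta$. Use the first bound if $\|f\|_R\leq\delta$, and the second otherwise. This proves (a).

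For (b), suppose first that $\delta\leq\sigma$, so that $\delta\leq A$. With $g\in\W$ as above, the pointwise bound $|\nabla g|\leq|x|^{-1}|g|$ gives
\[
\|f\|_R\lesssim\|g\|_R+\delta\lesssim\sigma_R(g)+\delta\lesssim\sigma,
\]
and (a) applies. Suppose next that $\delta\geq\sigma$. The gradient term in $\E_R(f)$ equals $4\int\partial_r^2\psi\,|\partial_rf|^2$. It is nonpositive, because with $s=r^4/R^4$,
\[
\partial_r^2\psi=2\,\frac{1-12s+3s^2}{(1+s)^3}-2\leq0.
\]
The radial Sobolev inequality $|x||f(x)|^2\lesssim\|f\|^2$ bounds the other two terms by a multiple of $\sigma^2(1+\|f\|^2)\lesssim\sigma^2(1+\delta)\leq2\sigma\delta$.
\end{proof}

\section{Convergence of forward-global, unconstrained solutions}\label{S4}

\begin{prop}\label{uncon}
Let $u$ be a radial threshold solution with $\|u_0\|>\|W\|$ and $T_+=\infty$. Then $u(t)$ converges exponentially to an element of $\W$ as $t\to\infty$, and $T_->-\infty$.
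\end{prop}

\begin{proof}
By \eqref{virial} and Lemma~\ref{error}(b), there is an absolute constant $\eps>0$ such that
\begin{equation}\label{concave}
y_R''(t)\leq-4\delta(t)
\end{equation}
whenever $y_R(t)\leq\eps R^4$. Using \eqref{small}, fix $R$ so large that
\[
y_R(0)+k^{-1}|y_R'(0)|<\eps R^4,\qtq{where}k=\frac4{C_0R^2}.
\]
On any interval $[0,t]$ where $y_R\leq\eps R^4$, the bounds \eqref{concave} and \eqref{first} give $y_R''+ky_R'\leq0$. Hence $y_R'(s)\leq y_R'(0)e^{-ks}$ there, and
\[
y_R(t)\leq y_R(0)+k^{-1}|y_R'(0)|<\eps R^4.
\]
By continuity, \eqref{concave} holds for all $t\geq0$. By time reversal it holds on $(T_-,0]$ as well.

Thus $y_R$ is positive and strictly concave on $(T_-,\infty)$. This forces $T_->-\infty$ and $y_R'\geq0$. Integrating \eqref{concave} gives $4\int_t^\infty\delta\leq y_R'(t)\leq C_0R^2\delta(t)$, and Proposition~\ref{criterion} applies.
\end{proof}

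\section{Convergence of nonscattering, constrained solutions}\label{S5}

Throughout this section $u$ is a threshold solution with
\begin{equation}\label{hyp}
\|u_0\|<\|W\|\qtq{and}\|u\|_{X([0,T_+))}=\infty.
\end{equation}
In particular $\frac A2\leq\|u(t)\|^2<A$ for all $t$, by \eqref{thr}.

\subsection{Compactness}

We first record that the flow is weakly continuous at zero.

\begin{lemma}\label{weak}
Let $z_n$ be global solutions of \eqref{NLS}, bounded in $X(\R)\cap L_t^\infty\dot H^1$, with $z_n(0)\rightharpoonup0$. Then $z_n\to0$ in $L^2(I;H^1(\Omega))$ for every bounded interval $I$ and every ball $\Omega$.
\end{lemma}

\begin{proof}
We may assume $0\in I$. The local smoothing estimate \cite{CS} states that $e^{it\Delta}$ maps $L^2$ boundedly into $L^2(I;H^{1/2}(\Omega))$. Combining it with the dual Strichartz estimate and the Christ--Kiselev lemma \cite{CK}, which applies since $\frac53<2$, we get
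\[
\|\nabla z_n\|_{L^2(I;H^{1/2}(\Omega))}\lesssim_{I,\Omega}\|z_n(0)\|+\|F(z_n)\|_{N(I)}\lesssim1.
\]
Also $\partial_tz_n$ is bounded in $L_t^\infty\dot H^{-1}$. By the Aubin--Lions lemma \cite{Sim}, any subsequence has a further subsequence that converges in $L^2(I;H^1(\Omega))\cap C(\bar I;L^2(\Omega))$ for all $I$ and $\Omega$. The limit lies in $X(\R)\cap L^\infty_t\dot H^1$, solves \eqref{NLS} in the sense of distributions, and vanishes at $t=0$. It therefore satisfies the Duhamel formula with zero data, and it is zero by uniqueness.
\end{proof}

\begin{prop}\label{compact}
For any $t_n\in[0,T_+)$, suitable rescalings of $u(t_n)$ converge in $\dot H^1$ along a subsequence.
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{the case $\inf_nP(u(t_n))>0$.}

Apply Lemma~\ref{bubble} to write a rescaling of $u(t_n)$ as $\phi+w_n$. Suppose for contradiction that $\|w_n\|^2\to b>0$ along a subsequence. Then $\|\phi\|^2+b\leq A$ and $E[w_n]\to E_*:=E[W]-E[\phi]$. By \eqref{HS}, $E[f]\geq\frac14\|f\|^2$ whenever $\|f\|^2\leq A$. Hence
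\[
\|\phi\|^2<A,\qquad b<A,\qquad E[\phi]<E[W],\qquad E_*<E[W].
\]
Since $0<b<A$, the derivative of $c\mapsto E[cw_n]$ is bounded below by a positive constant for $c$ near $1$ and $n$ large. So there are $c_n\to1$ with $E[c_nw_n]=E_*$. By \eqref{sub}, the solutions $v$ and $z_n$ with data $\phi$ and $c_nw_n$ are global and bounded in $X(\R)\cap L_t^\infty\dot H^1$, uniformly in $n$.

We claim that
\begin{equation}\label{inter}
\|F(v+z_n)-F(v)-F(z_n)\|_{N(\R)}\to0.
\end{equation}
Up to complex conjugates, this expression is a sum of terms $|x|^{-1}vz_nk_n$ with $k_n\in\{v,z_n\}$. By \eqref{tri} and density in $X(\R)$, we may replace the factor $v$ by some $\varphi\in C_c^\infty(\R\times(\R^3\setminus\{0\}))$, supported in $I\times\Omega$, say. Then H\"older's inequality and $H^1(\Omega)\subset L^6(\Omega)$ give
\[
\||x|^{-1}\varphi z_nk_n\|_{N(\R)}\lesssim_\varphi\|\nabla(|x|^{-1}\varphi z_nk_n)\|_{L_t^2L_x^{3/2}}\lesssim_\varphi\|z_n\|_{L^2(I;H^1(\Omega))}\|k_n\|_{L_t^\infty\dot H^1}.
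\]
This tends to zero by Lemma~\ref{weak}, which proves \eqref{inter}. By stability with $\tilde u=v+z_n$, the solution with data $\phi+w_n$ has finite $X(\R)$ norm for large $n$. This contradicts \eqref{hyp}. Therefore $w_n\to0$.

\textbf{Step 2:} \emph{the general case.}

The identity $|x|^{-1}|u|^2=(|x|^{-1}|u|^4)^{1/8}(|x|^{-1}|u|)^{7/8}|u|^{5/8}$, together with the inequalities used for \eqref{tri}, gives
\[
\|\nabla F(u)\|_{L_t^2L_x^{6/5}(I\times\R^3)}\lesssim\sup_{t\in I}P(u(t))^{1/8}\,\|u\|_{X(I)}^{5/2}.
\]
By the endpoint Strichartz estimate and a continuity argument, there are $\eta,M>0$ such that $\|u\|_{X(I)}\leq M$ on any interval $I$ where $P(u)\leq\eta$. We may assume that $\eta\leq P(u_0)$. Let $s_n$ be the last time in $[0,t_n]$ with $P(u(s_n))\geq\eta$, so that $\|u\|_{X([s_n,t_n])}\leq M$.

By Step 1, along a subsequence, the rescaled solutions $u_n(t)=u(s_n+\lambda_n^2t)_{\lambda_n}$ satisfy $u_n(0)\to\phi$ for suitable $\lambda_n$. Let $v$ be the solution with data $\phi$. Its forward $X$ norm is infinite, since otherwise stability would contradict \eqref{hyp}. Choose $t_*$ in its lifespan with $\|v\|_{X([0,t_*])}>M$. By stability, $u_n\to v$ in $X([0,t_*])\cap C([0,t_*];\dot H^1)$. Hence the times $t_n'=(t_n-s_n)/\lambda_n^2$ lie in $[0,t_*]$ for large $n$. Along a subsequence they converge, and then so does $u(t_n)_{\lambda_n}=u_n(t_n')$.
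\end{proof}

For $f\neq0$, let $\lambda(f)$ be the unique $R$ with $\int\omega_R|\nabla f|^2=\frac12\|f\|^2$. It depends continuously on $f$, and $f_{\lambda(f)}$ is unchanged when $f$ is rescaled. Writing $\lambda(t)=\lambda(u(t))$, we conclude from Proposition~\ref{compact} that the closure $K$ of $\{u(t)_{\lambda(t)}:0\leq t<T_+\}$ is a compact subset of $\dot H^1\setminus\{0\}$. Consequently
\[
c_0:=\inf_{f\in K}\int\chi_1|f|^2\,dx>0,\qquad\lim_{R\to\infty}\,\sup_{f\in K}\|f\|_R=0.
\]
Now use \eqref{first}, \eqref{virial}, and Lemma~\ref{error}(a). For each $\eps>0$ we obtain $\Gamma_\eps\geq1$ such that
\begin{equation}\label{three}
y_R''(t)\geq4\delta(t),\qquad|m_R'(t)|\leq\eps\delta(t),\qquad m_R(t)\geq c_0\lambda(t)^2
\end{equation}
whenever $t\in[0,T_+)$ and $R\geq\Gamma_\eps\lambda(t)$.

\subsection{Convergence}

\begin{prop}\label{con}
Let $u$ be a threshold solution satisfying \eqref{hyp}. Then $T_+=\infty$, and $u(t)$ converges exponentially to an element of $\W$ as $t\to\infty$. Moreover, $T_-=-\infty$ and $u$ scatters backward in time.
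\end{prop}

\begin{proof}
\emph{The solution is forward global.} If $T_+<\infty$, then $\int_0^{T_+}\delta<\infty$. Take $t_n\uparrow T_+$. By Lemma~\ref{limit}, $u(t_n)$ has a nonzero weak limit. By the compactness of $K$, the scales $\lambda(t_n)$ must then stay in a compact subset of $(0,\infty)$, and a subsequence of $u(t_n)$ converges strongly. Stability extends $u$ past $T_+$, a contradiction.

\emph{The scale is bounded.} If not, there are times $t$ for which $L:=\lambda(t)=\max_{[0,t]}\lambda$ is arbitrarily large. The first bound in \eqref{three} with $R=\Gamma_1L$, together with \eqref{first} and $\delta\leq A$, gives
\[
\int_0^t\delta(s)\,ds\leq\tfrac14\bigl(y_R'(t)-y_R'(0)\bigr)\leq C_1L^2,
\]
with $C_1$ independent of $t$. Now take $\eps=c_0/(2C_1)$ and $R=\Gamma_\eps L$. The other two bounds in \eqref{three} give
\[
m_R(0)\geq m_R(t)-\eps\int_0^t\delta(s)\,ds\geq\tfrac12c_0L^2=\tfrac12c_0\Gamma_\eps^{-2}R^2.
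\]
For large $L$ this contradicts \eqref{small}.

\emph{Convergence.} For every large $R$ we now have $y_R''\geq4\delta$ on $[0,\infty)$, while $0\leq y_R\lesssim R^4$. A bounded convex function on $[0,\infty)$ is nonincreasing, so
\[
4\int_t^\infty\delta(s)\,ds\leq-y_R'(t)\leq C_0R^2\delta(t),
\]
and Proposition~\ref{criterion} applies.

\emph{Backward scattering.} Suppose that $\|u\|_{X((T_-,0])}=\infty$. Applying the above to $\bar u(-t)$ as well, we find that $u$ is global and that $y_R''\geq4\delta>0$ on all of $\R$ for large $R$. This is impossible, since $y_R$ is bounded.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{T1}]
Proposition~\ref{stable} provides $W^\pm$. Since $W^-(t)\to W$, the norm $\|\nabla W^-(t)\|_{L^{30/11}}$ is bounded away from zero for large $t$, so $W^-$ satisfies \eqref{hyp}. By Proposition~\ref{con}, it is global and scatters backward. By Proposition~\ref{uncon}, $W^+$ blows up in finite negative time.
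\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Part (ii) was observed after \eqref{thr}. In case (i), suppose that $u$ fails to scatter in some direction. After a time reversal if necessary, it satisfies \eqref{hyp}. In case (iii), suppose that the lifespan of $u$ is unbounded. After a time reversal if necessary, $T_+=\infty$.

By Proposition~\ref{con} or Proposition~\ref{uncon}, respectively, $u(t)$ converges exponentially to an element of $\W$. A scaling and a phase rotation make this element $W$. By Proposition~\ref{stable} and the invariance of the sign of $\|u(t)\|^2-A$, the solution is then a time translate of $W^-$ in case (i), and of $W^+$ in case (iii).
\end{proof}

\end{document}
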